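\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{Typical Trajectories and Periods of a Discrete Time System with a Stop Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar piecewise linear map obtained by closing a linear equation with the stop operator. The behavior of Lebesgue almost every trajectory is classified for all real values of the two parameters. In the region of complex dynamics, explicit inequalities determine the physical measures and their mixing properties, and we find the exact set of periods. On a critical line, the segment of equilibria attracts a set of positive area precisely when the linear coefficient, taken negative, exceeds $-\e=-2.718\ldots$
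\end{abstract}

\section{Introduction}

The stop operator is one of the basic models of hysteresis. It describes an elastic element in series with dry friction, and many constitutive laws are assembled from it \cite{BS,KP}. Feedback loops containing this operator are usually studied in continuous time. Discrete time versions arise in macroeconomic models with sticky expectations \cite{KLR}.

The simplest such loop was introduced by Arnold, Begun, Gurevich, Kwame, Lamba and Rachinskii \cite{A}. It is a planar map with two parameters $\lambda$ and $\beta$, and their main theorem classifies its dynamics for $|\lambda|<1$. For $\lambda<0$, $\beta>1$, they reduced the map to a scalar return map, found periodic orbits of all large periods, and located the stable ones. They left open whether there is a chaotic attractor. For $\lambda<0$, $\beta=1$, they showed that trajectories approach the segment of equilibria.

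The closest later work is that of Begun, Kravetc and Rachinskii \cite{BKR}. They described the topological dynamics of a class of ``saw maps'' modeled on this return map, and applied it to the planar system. They found an invariant interval adjacent to the origin, further intervals on which the map is a skew tent map, and sets that are chaotic in the sense of Devaney. Topological information does not determine what a typical trajectory does. An invariant Cantor set can have positive measure, and almost every orbit of a transitive map can converge to a small set \cite{BKNS,BT}.

In this paper, we remove the restriction $|\lambda|<1$ and determine the behavior of almost every trajectory for every $(\lambda,\beta)\in\mathbb R^2$. We count the physical measures of the planar map and prove that the chaotic ones are exponentially mixing up to an explicit period. We also replace ``all large periods'' by the exact set of periods. On the line $\beta=1$ we find trajectories without time averages and a sharp transition at $\lambda=-\e$. To our knowledge, these results are new.

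Several ingredients are borrowed. The return map comes from \cite{A}. The invariant intervals $J$ and $K$ used below appear in \cite{BKR}, as does the renormalization of skew tent maps, which goes back to \cite{ITN}. We rederive these facts in the generality needed here. The treatment of the critical line is inspired by the random walk arguments of \cite{BKNS,BT}. The proofs use one substantial external result, a theorem of Rychlik \cite{R}.

Section~\ref{s:main} states the results, Section~\ref{s:disc} gives examples and comments, and Section~\ref{s:proofs} contains the proofs.

\section{Main results}\label{s:main}

Let $\Phi(t)=\max\{-1,\min\{1,t\}\}$. On the strip $L=\mathbb R\times[-1,1]$ we consider the map $f$ given by
\begin{equation}\label{sys}
x_{n+1}=\lambda x_n+as_n,\qquad s_{n+1}=\Phi(s_n+x_{n+1}-x_n),
\end{equation}
and we put $\beta=\lambda+a$. The map commutes with the symmetry $(x,s)\mapsto(-x,-s)$. For $\lambda\ne1$, its equilibria form the segment $EF$, where $E=(a/(1-\lambda),1)$ and $F=-E$.

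A trajectory \emph{diverges} if $|x_n|\to\infty$. It is \emph{generic} for a probability measure $\nu$ if its time averages of bounded continuous functions converge to their $\nu$-integrals. The measure is \emph{physical} if the initial points of generic trajectories form a set of positive area.

We call a compactly supported invariant probability measure \emph{chaotic of period $p$} if it has the following two properties. First, it is carried by countably many segments and is absolutely continuous with respect to length on them. Second, it is the average of $p$ mutually singular probability measures $\nu_i$, permuted cyclically by $f$, such that
\begin{equation}\label{decay}
\Bigl|\int\varphi\cdot(\chi\circ f^{pn})\,d\nu_i-\int\varphi\,d\nu_i\int\chi\,d\nu_i\Bigr|\le C\theta^n\|\varphi\|_{\rm Lip}\|\chi\|_\infty
\end{equation}
for some $C>0$ and $\theta<1$, all Lipschitz $\varphi$, all bounded Borel $\chi$ and all $n$. Period one thus means exponential mixing.

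The richest part of the parameter plane is the quadrant $\lambda<0$, $\beta>0$. There we write
\[
\mu=-\lambda,\qquad S_j=1+\beta+\dots+\beta^{j-1},\qquad \alpha_j=(1+\mu)S_j-1,
\]
with $S_0=0$. Note that $a=\beta+\mu$. Let $k$ be the least integer $j\ge1$ with $\mu\beta^j>1$, if there is one, and put $A=\alpha_{k+1}$, $B=\mu\alpha_k$. For $\beta>1$, let $m$ be the greatest integer $j\ge1$ with
\begin{equation}\label{m}
\mu\beta^j\Bigl(1+\mu-\frac2{S_j}\Bigr)\le a,
\end{equation}
if there is one. We will see that $m$ exists if and only if $\mu\beta(\mu-1)\le a$, and that $m\ge k$. Two conditions govern the attractors:
\begin{itemize}
\item[(I)] $k$ exists and $A^{-1}+B^{-1}\ge1$;
\item[(II)] $\beta>1$, $m$ exists, and either $m>k$ or (I) fails.
\end{itemize}
We have $A>1$ and $B-1=(1+\mu)(\mu S_k-1)$. In particular, $\mu S_k\le1$ implies (I). If (I) holds and $B>1$, define
\[
(A_0,B_0)=(A,B),\qquad (A_{i+1},B_{i+1})=(B_i^2,A_iB_i).
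\]
These numbers tend to infinity. Let $N$ be the least $i\ge0$ with $A_{i+1}^{-1}+B_{i+1}^{-1}<1$.

\begin{theorem}\label{T1}
Let $\lambda<0$ and $\beta>0$. Almost every trajectory of \eqref{sys} follows one of those scenarios below whose condition is satisfied. Each such scenario occurs for a set of initial points of positive area.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{eq} Condition: $\beta<1$. The trajectory converges to an equilibrium.
\item\label{inf} Condition: $\lambda<-1$. The trajectory diverges.
\item\label{per} Condition: $k$ exists and $\mu S_k<1$. The trajectory converges to an asymptotically stable orbit of period $2k+2$, the same for all such trajectories.
\item\label{neu} Condition: $k$ exists and $\mu S_k=1$. The trajectory lands on a member of a one-parameter family of Lyapunov stable orbits of period $2k+2$.
\item\label{band} Condition: {\rm(I)} and $\mu S_k>1$. If $N=0$, the trajectory is generic for one fixed chaotic measure of period $2k+2$. If $N\ge1$, it is generic for one of two chaotic measures of period $2^N(k+1)$, which are exchanged by the symmetry. The supports are finite unions of segments.
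\item\label{mix} Condition: {\rm(II)}. The trajectory is generic for one fixed chaotic measure of period one. This measure is symmetric, and its support contains $E$ and $F$.
\item\label{hist} Condition: $\beta=1$ and $\lambda>-\e$. The $\omega$-limit set of the trajectory is the whole segment $EF$, and the averages $\frac1n\sum_{i<n}s_i$ have no limit.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $-1<\lambda<0$ and $\beta>1$, which is case (e) of \cite[Theorem 1]{A}. If $\mu S_k\ne1$, there are one, two or three physical measures, and almost every trajectory is generic for one of them. A chaotic physical measure exists if and only if $\mu S_k>1$ or \eqref{m} holds for $j=k+1$. This answers the question raised in \cite{A} at the level of typical trajectories.
\end{remark}

The next theorem lists all periods. By a period we always mean the minimal one.

\begin{theorem}\label{T2}
Let $\lambda<0$ and $\beta\ge1$. System \eqref{sys} has an orbit
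\begin{enumerate}[label={\rm(\roman*)}]
\item of period $2$ if and only if $\mu>1$;
\item of period $2j$, where $j\ge2$, if and only if $\mu\beta^{j-1}\ge1$;
\item of period $2j+1$, where $j\ge1$, if and only if $\mu\beta^jS_j\ge S_{j+1}$.
\end{enumerate}
\end{theorem}

Outside the quadrant of Theorem~\ref{T1}, the strip $|\lambda|<1$ is covered by \cite[Theorem 1]{A}. The rest of the parameter plane is described as follows.

\begin{theorem}\label{T3}
Let $\lambda\ge1$, or let $\lambda\le-1$ and $\beta\le0$. Every trajectory converges to an equilibrium, lands on an orbit of period $2$, or diverges.
\begin{enumerate}[label={\rm(\roman*)}]
\item Diverging trajectories fill a set of positive area exactly in the following cases: $|\lambda|>1$; $\lambda=1$ and $\beta>1$; $\lambda=-1$ and $\beta<-1$.
\item Bounded trajectories fill a set of positive area exactly in the following cases: $-1\le\beta<1$; $\lambda=1$ and $\beta\le1$; $\lambda>1$, $\beta<-1$ and $(\lambda-1)(\beta+1)\ge-1$.
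\item If $\beta=-1$, or if $\lambda=1$ and $\beta<-1$, almost every bounded trajectory lands on an orbit of period $2$. Otherwise, almost every bounded trajectory converges to an equilibrium.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{s:disc}

The bound of three physical measures is attained. For $(\lambda,\beta)=(-2/5,8/5)$ we have $k=2$, $A=6.224$, $B=1.056$, $N=1$ and $m=3$. Two chaotic measures of period $6$, neither of them symmetric, therefore coexist with a symmetric mixing one. The periods of the periodic orbits are $1$, $6$ and all integers from $8$ on.

Scenario~\ref{neu} occurs, for example, at $(\lambda,\beta)=(-1/3,2)$. Thus the uniqueness of the stable periodic orbit asserted in the arXiv version of \cite{A} requires $\mu S_k\ne1$.

The number $\e$ has a simple explanation. For $\beta=1$, a trajectory near $EF$ sweeps slowly from one end of the segment to the other. Each sweep multiplies its distance from $EF$ by a factor that is nearly uniformly distributed on $[0,\mu]$. The logarithm of the distance therefore resembles a random walk with drift $\log\mu-1$. Section~\ref{s:crit} makes this rigorous, including the case of zero drift. For $-1<\lambda<0$, the proof gives more: \emph{every} trajectory that never meets an equilibrium follows scenario~\ref{hist}.

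We do not describe the null sets of exceptional trajectories; see \cite{BKR} for their topological structure in saw maps. We also do not determine the set of periods for $0<\beta<1$, $\mu\beta>1$.

\section{Proofs}\label{s:proofs}

Sections~\ref{s:return} and~\ref{s:dens} set up the return map and a density lemma. Theorem~\ref{T1} is proved in Sections~\ref{s:noncrit}--\ref{s:crit}, and the last two sections prove Theorems~\ref{T2} and~\ref{T3}. Lebesgue measure on the line is denoted by $|\cdot|$.

For $\lambda\ne1$, we replace $x$ by the increment $d=(\lambda-1)x+as$. In the coordinates $(s,d)$, the map becomes
\begin{equation}\label{sd}
s'=\Phi(s+d),\qquad d'=\lambda d+a(s'-s),
\end{equation}
and the equilibria are the points with $d=0$. A step is \emph{free} if $|s+d|\le1$, and then $(s',d')=(s+d,\beta d)$. If all steps are free, the trajectory is an equilibrium, or $|\beta|<1$ and it converges to one, or $\beta=-1$ and it has period $2$.

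Any other step is \emph{clipped}. For such a step, put $\xi=s'-s$ and $\zeta=d-\xi$. Then $\zeta$ has the sign of $d$, the number $\xi$ has this sign or vanishes, and
\begin{equation}\label{clip}
d'=\beta\xi+\lambda\zeta .
\end{equation}
A clipped step ends at a point
\[
\pi(v,\eps)=\eps\,(1,-2v),\qquad v\in\mathbb R,\quad \eps=\pm1,
\]
in the coordinates $(s,d)$. By \eqref{sd},
\begin{equation}\label{out}
f(\pi(v,\eps))=\pi(\lambda v,\eps)\qquad\text{for } v\le0 .
\end{equation}

\begin{lemma}\label{l:area}
Let $v$ denote the coordinate reached by the first clipped step, and let $V\subset\mathbb R$. If $a\ne0$ and $|V|=0$, the initial points with $v\in V$ have zero area. If $|V|>0$, they have positive area in each of these cases: $\lambda<0$ and $V\subset(0,\infty)$; $\lambda>0$ and $V\subset(-\infty,0)$; $\beta<0$ and $V\subset(0,-\beta)$.
\end{lemma}

\begin{proof}
If the first clipped step follows $n$ free ones, then $-2\eps v=\lambda\beta^nd+a(\eps-s-S_nd)$. For $a\ne0$ this is a nonconstant affine function of the initial point, which gives the first claim. For $n=0$ and $\eps=1$, we have $v=-(\beta\xi+\lambda\zeta)/2$, where $(\xi,\zeta)\in(0,2)\times(0,\infty)$ are affine coordinates on an open set of initial points. This nonconstant function takes all the values listed.
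\end{proof}

\subsection{The return map}\label{s:return}

Until Section~\ref{s:rest}, we assume $\lambda<0$ and $\beta>0$. Put $r_0=q_0=\infty$ and
\[
r_j=\frac1{S_j},\qquad q_j=\frac a{\alpha_j},\qquad h_j=\frac{\mu\beta^j}{S_j}\qquad(j\ge1).
\]
The identities $\alpha_j=aS_{j-1}+\mu\beta^{j-1}=aS_j-\beta^j$ give $r_j<q_j<r_{j-1}$. The sequence $r_j$ decreases to $r_\infty=\max\{0,1-\beta\}$, and $h_j$ decreases to $h_\infty=\mu\max\{0,\beta-1\}$.

If $0<v\le r_\infty$, all steps from $\pi(v,\eps)$ are free, and the trajectory converges to an equilibrium. If $r_j\le v<r_{j-1}$, then \eqref{sd} yields
\begin{equation}\label{flight}
f^i\pi(v,\eps)=\eps\,(1-2S_iv,\,-2\beta^iv)\quad(0\le i<j),\qquad f^j\pi(v,\eps)=\pi(\alpha_jv-a,-\eps).
\end{equation}
When $\alpha_jv<a$, we make one more step by \eqref{out}. Hence
\[
f^{\tau(v)}\pi(v,\eps)=\pi(T(v),-\eps)\qquad(v>r_\infty),
\]
where
\[
T(v)=\max\{\alpha_jv-a,\ \mu(a-\alpha_jv)\}\ \text{ on }[r_j,r_{j-1}),\qquad \tau(v)=j+1\ \text{ on }[q_{j+1},q_j).
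\]
We set $T(0)=0$, and say that an orbit of $T$ \emph{terminates} if it enters $(0,r_\infty]$. By Lemma~\ref{l:area} and \eqref{out}, it suffices to study almost every orbit of $T$. Preimages of null sets under $T$ are null, and preimages of countable sets are countable.

The map $T$ is continuous on $(r_\infty,\infty)$. For $j\ge1$, we call $[q_{j+1},q_j]$ \emph{tooth $j$}. On it, $T$ rises from $0$ to $h_j$ with slope $\alpha_{j+1}$, has a \emph{peak} at $r_j$, and falls to $0$ with slope $-\mu\alpha_j$. Tooth $0$ is $[q_1,\infty)$, where $T(v)=\mu v-a$. The maximal open intervals on which $T$ is affine are called \emph{branches}. Since $\alpha_j$ increases,
\begin{equation}\label{bounds}
T(v)\le h_j\ \ (v\le q_j),\qquad T(v)\le\alpha_jv-a\ \ (v\ge q_j),\qquad T(v)\le\mu\beta^jv\ \ \text{on tooth } j.
\end{equation}
In the last inequality, equality holds only at the peak.

Put $v_*=a/(\mu-1)$ if $\mu>1$, and $v_*=\infty$ otherwise. Orbits above $v_*$ diverge, while $T(v)<v$ on $[q_1,v_*)$. We record a consequence of \eqref{bounds}.

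\smallskip\noindent
(D) \emph{An infinite orbit that stays in the union of $[q_1,v_*)$ and the teeth $j\ge1$ with $\mu\beta^j\le1$ either tends to $r_\infty$ or lands on a peak.}
\smallskip

Indeed, such an orbit is nonincreasing. A limit greater than $r_\infty$ is a fixed point, hence a peak with $h_j=r_j$. As $T\le r_j$ on that tooth, the orbit lands on $r_j$.

\begin{lemma}\label{l:ineq}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\beta\ge1$ and $\mu\beta^j\le\beta$, then $h_j<q_j$.
\item If $j\ge2$ and $\mu\beta^{j-1}\ge1$, then $\alpha_{j+1}^{-1}+(\mu\alpha_j)^{-1}<1$.
\item Let $\beta\ge1$. If $j$ satisfies \eqref{m}, then $T$ maps $[0,h_j]$ into itself. Conversely, if $T$ maps $[0,M]$ into itself and $M>0$, then $M\ge h_j$ for some $j$ satisfying \eqref{m}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\alpha_jh_j=\mu\beta^j(1+\mu-1/S_j)\le\beta(1+\mu-1/S_j)$. The right side is less than $a$ because $\mu(\beta-1)S_j=\mu\beta^j-\mu<\beta$.

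(b) We have $\alpha_j\ge(1+\mu)(1+\beta^{j-1})-1\ge\mu+1+1/\mu$. Therefore
\[
(\alpha_{j+1}-1)(\mu\alpha_j-1)\ge(\mu+1/\mu)(\mu+\mu^2)>1,
\]
which is equivalent to the claim.

(c) Inequality \eqref{m} says that $(\alpha_j-1)h_j\le a$. The first claim now follows from the first two bounds in \eqref{bounds}. For the converse, let $r_j\le M<r_{j-1}$. Then $h_j\le M$ and $\alpha_jM-a\le T(M)\le M$, whence $(\alpha_j-1)h_j\le a$.
\end{proof}

Let $\beta>1$. Inequality \eqref{m} fails for large $j$, and once it fails, it fails for all greater $j$. So $m$ exists exactly when \eqref{m} holds for $j=1$. If $\mu\le1$, then $\mu\beta^k\le\beta$, so $h_k<q_k$ and \eqref{m} holds for $j=k$. If $\mu>1$, then $k=1$. In both cases $m\ge k$ whenever $m$ exists. By Lemma~\ref{l:ineq}(c),
\[
K=[0,h_m]
\]
is then the smallest invariant interval of the form $[0,M]$ with $M>0$.

Now let $\beta>0$ and suppose that $k$ exists. Then $A\ge\alpha_2=\beta+\mu+\mu\beta>1$. Since $h_k>r_k$, the rising branch of tooth $k$ contains the fixed point $b=a/(A-1)$. Let $\hat b$ be the other preimage of $b$ in this tooth. We have
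\[
\hat b-b=(1+A/B)(r_k-b),\qquad h_k-b=A(r_k-b),
\]
so $[b,\hat b]$ is invariant exactly when (I) holds. Put $J=[b,\hat b]$ in that case, and $J=\emptyset$ otherwise. Define
\[
X=(0,h_k)\setminus J\quad\text{if }\mu\le1,\qquad X=(r_\infty,v_*)\setminus J\quad\text{if }\mu>1 .
\]
If $\mu\le1$, the interval $[0,h_k]\subset[0,q_k)$ is invariant, and by (D) it absorbs all but countably many orbits. Consequently, for every $\mu$:

\smallskip\noindent
($*$) \emph{Apart from countably many, every orbit terminates, diverges, enters the interior of $J$, or eventually stays in $X$.}

\subsection{A density lemma}\label{s:dens}

\begin{lemma}\label{l:dens}
Suppose that $k$ exists, and let $Y\subset X$ be measurable with $T(Y)\subset Y$. Almost every $v\in Y$ lies in arbitrarily short open intervals $U$ with the following property: for some $n$, each of $U,\dots,T^{n-1}(U)$ lies in a single branch, and $T^n(U)$ has the form $(0,M)$. If $|Y|>0$, then
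\begin{equation}\label{dens}
\limsup_{M\to0}\frac{|Y\cap(0,M)|}{M}=1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $k'=k+1$ if (I) holds and $k'=k$ otherwise. There is a $\theta<1$ with two properties:
\begin{itemize}
\item the values of $1/|T'|$ on one rising and one falling branch, taken from any teeth of indices at least $k'$, add up to at most $\theta$;
\item $1/|T'|\le\theta$ on every branch that meets $X$.
\end{itemize}
The first follows from Lemma~\ref{l:ineq}(b), or from the failure of (I), and the monotonicity of $\alpha_j$. For the second, the branches not yet covered have absolute slope $A$, or else $\mu>1$ and they have absolute slope $\mu$ or $\mu^2$. Here we use that $X=(0,b)$ when $\mu\le1$ and (I) holds.

Discard the countably many points of $Y$ whose orbits meet an end of a branch. For $v\in Y$, let $U_n$ be the open interval of points that visit the same branches as $v$ at times $0,\dots,n$. Put $V_n=T^n(U_n)$. Then $V_{n+1}$ is one of the pieces into which the branches cut $T(V_n)$. Call a piece \emph{anchored} if one of its ends is some $q_j$, or if (I) holds and one of its ends is $r_k$.

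Consider the unanchored pieces of $T(V_n)$ that meet $X$. If $T(V_n)$ lies in one branch, there is at most one. Otherwise, each of them joins an end of $T(V_n)$ to a peak of index at least $k'$. There is then at most one on a rising branch and at most one on a falling branch. In either case, the values of $1/|T'|$ on these pieces add up to at most $\theta$.

Since $T^{n+l+1}$ is affine on $U_{n+l}$ and maps $Y$ into $X$, we have
\[
|Y\cap U_{n+l}|\le|X|\big/|(T^{n+l+1})'| .
\]
Fix $U_n$ and sum over all continuations for which $V_{n+1},\dots,V_{n+l}$ are unanchored. By induction on $l$, the points of $Y\cap U_n$ with such a continuation have measure at most $|X|\theta^l$. There are countably many intervals $U_n$. Hence, for almost every $v\in Y$, infinitely many $V_n$ are anchored.

No orbit stays in $[q_1,v_*)$ forever, so $|U_n|\le\theta^nq_1$ for infinitely many $n$. Thus the nested intervals $U_n$ shrink to $v$. Let $v$ also be a Lebesgue density point of $Y$. By invariance, the relative measure of $Y$ in $V_n$ and in $T(V_n)$ tends to $1$. Under (I), a piece ending at $r_k$ has at least a fixed proportion of its length in $J$, which is disjoint from $Y$. Such pieces therefore occur only finitely often.

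It follows that, for infinitely many $n$, the piece $V_n$ ends at some $q_j$ and $T(V_n)=(0,M_n)$. This proves the first claim. The relative measure of $Y$ in $(0,M_n)$ tends to $1$, so these $M_n$ are bounded. Either they tend to $0$, or $Y$ has full measure in some interval $(0,M)$. Both alternatives give \eqref{dens}.
\end{proof}

\subsection{Almost every orbit for $\beta\ne1$}\label{s:noncrit}

Scenario~\ref{eq} occurs on $(0,r_\infty)$ when $\beta<1$, and scenario~\ref{inf} occurs on $(v_*,\infty)$ when $\mu>1$. We show that almost every orbit that neither terminates nor diverges enters $J$ or, under (II), enters $K$.

\paragraph*{1. $\beta<1$.} If $k$ does not exist, then (D) applies to every infinite orbit in $(r_\infty,v_*)$. Such an orbit cannot tend to $r_\infty>0$, because $h_j\to0$. So all but countably many orbits terminate or diverge. If $k$ exists, the set of points whose orbits stay in $X$ misses $(0,r_\infty)$. It is null by \eqref{dens}, and ($*$) gives the claim.

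\paragraph*{2. $\beta>1$.} Let $Y$ be as in Lemma~\ref{l:dens}, with $|Y|>0$. Since $q_j/q_{j-1}\to1/\beta$, relation \eqref{dens} also holds along $M=q_j$. Up to a countable set, $(0,q_j)$ is a union of branches. Hence there are branches in which the relative measure of $Y$ is arbitrarily close to $1$. Each is mapped affinely onto an interval $(0,h_i)$ with $h_\infty<h_i\le h_1$. Therefore $Y$ has full measure in $(0,h_\infty)$, and so in the invariant interval
\[
W=\bigcup_{n\ge0}T^n\bigl([0,h_\infty)\bigr).
\]
By Lemma~\ref{l:ineq}(c), the closure of $W$ is $K$ if $m$ exists, and $W$ is unbounded otherwise.

If (II) fails, either $W$ is unbounded, or $m=k$, (I) holds and $W$ overlaps $J$. In both cases $W\setminus X$ contains an interval, so no such $Y$ exists. Thus the points whose orbits stay in $X$ form a null set.

If (II) holds, the points whose orbits stay in $X\setminus K$ form a null set, because this set misses $(0,h_\infty)$. Again ($*$) gives the claim.

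We note for later use that, under (II), the interior of $K$ lies in $X$. Indeed, $h_m\le h_k$, and $h_m\le v_*$ by invariance. If (I) holds, then $m>k$ and $h_m\le a/(\alpha_m-1)\le b$.

\subsection{Scenarios \ref{per}--\ref{band}}\label{s:trap}

Assume (I), with any $\beta>0$. On $J$ we have $\tau=k+1$.

\paragraph*{1. $B\le1$.} Every orbit from the interior of $J$ enters $[r_k,h_k]$, which $T$ maps into itself with slope $-B$. For $B<1$ there is an attracting fixed point. For $B=1$ we have $T^2=\mathrm{id}$ on this interval. The sign $\eps$ changes at each return, so the corresponding orbits of $f$ have period $2k+2$. If $r_k<v<h_k$, the $k$-th step from $\pi(v,\eps)$ is clipped, and so is the $k$-th step from all nearby points of $L$. Stability for $T$ therefore implies stability for $f$. This gives \ref{per} and \ref{neu}.

\paragraph*{2. Rychlik's theorem.} We use the following case of the results of \cite{R}.

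\smallskip
\emph{Let $G$ map a compact interval into itself. Suppose that $G$ is affine, with slopes $\gamma_i$, on at most countably many disjoint open intervals whose union has countable complement. Suppose that $\inf|\gamma_i|>1$ and $\sum|\gamma_i|^{-1}<\infty$. Let $P$ be the transfer operator of $G$. Then there are $C>0$, $\theta<1$ and probability densities $g_1,\dots,g_l$ of bounded variation, with supports disjoint up to null sets and permuted by $P$, with the following property. Every function $u$ of bounded variation admits coefficients $c_i$ such that $\|P^n(u-\sum c_ig_i)\|_{BV}\le C\theta^n\|u\|_{BV}$ for all $n$.}
\smallskip

Call $G$ \emph{covering} if there is an interval that lies in $G^n(U)$ for every interval $U$ and all $n\ge n(U)$. Each $g_i$ is positive on an interval. So for a covering map, the supports of $P^ng_i$ and $P^ng_j$ overlap for large $n$, which forces $l=1$. Then there is a unique invariant density $g$, and
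\begin{equation}\label{gap}
\Bigl\|P^nu-g\int u\Bigr\|_{BV}\le C\theta^n\|u\|_{BV}.
\end{equation}

\paragraph*{3. $B>1$.} We recall the renormalization argument of \cite{ITN,BKR}. On $J$, the map $T$ is a skew tent with slopes $A,-B$ and turning point $c=r_k$. The interval $\Gamma=[T^2c,Tc]$ is mapped onto itself and absorbs the interior of $J$. Let $w$ be the fixed point on the falling branch and $w'$ its other preimage in $J$. After a reversal of orientation, $T^2$ on $[w',w]$ is a skew tent with slopes $A_1,-B_1$ that sends both ends to $w$.

If $A_1^{-1}+B_1^{-1}\ge1$, then $[w',w]$ is invariant under $T^2$, and its image under $T$ is $[w,Tc]$. Every orbit from the interior of $J$ enters $[w',w]$: points of $(w,\hat b)$ are sent below $w$, and points of $(b,w')$ increase without jumping over $w$. We then repeat the construction for $T^2$ on $[w',w]$.

Otherwise, $AB^2>A+B$. Let $U\subset\Gamma$ be an interval. If $c\notin U$, then $|T(U)|\ge\min\{A,B\}|U|$. If $c\in U$ and $c\notin T(U)$, then $T(U)$ lies on the falling branch and
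\[
|T^2(U)|\ge\frac{AB^2}{A+B}\,|U| .
\]
Lengths cannot grow indefinitely, so two successive images of $U$ contain $c$. The second of them contains $[c,Tc]$, and all later images equal $\Gamma$.

After $N$ renormalizations, we obtain an interval, again called $\Gamma$, that absorbs all but countably many orbits in $J$. Its first $2^N$ images have disjoint interiors, and every subinterval eventually covers $\Gamma$ under $T^{2^N}$. Thus \eqref{gap} holds for $T^{2^N}|_\Gamma$, with a density $g$ that is positive almost everywhere.

If $N=0$, then $f^{2k+2}$ acts on $\pi(\Gamma\times\{\eps\})$ as $T^2$, and the two signs belong to the same cycle of sets. If $N\ge1$, then $f^{2^N(k+1)}$ acts on this set as $T^{2^N}$, and the two signs give different cycles. By \eqref{flight}, the map $(v,\eps,i)\mapsto f^i\pi(v,\eps)$, $0\le i\le k$, is piecewise affine and injective over the interior of tooth $k$. Indeed, in the first formula of \eqref{flight} the sign of $d$ determines $\eps$, and $(1-\eps s)/|d|=S_i/\beta^i$ determines $i$. The remaining points have the form $\pi(v',-\eps)$ with $v'<0$.

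The images of the measure $g\,dv$ along a cycle are therefore mutually singular. Lipschitz functions pull back to functions of bounded variation, so \eqref{gap} gives \eqref{decay}. Birkhoff's theorem shows that almost every point of $\Gamma$ gives a generic trajectory. This proves \ref{band}.

\subsection{Scenario \ref{mix}}\label{s:mix}

Assume (II). Put $Z=K\times\{\pm1\}$ and $\widehat T(v,\eps)=(T(v),-\eps)$. We account for the return time by a variant of the usual tower construction. On $Z\times\{0,1,2,\dots\}$, define
\[
G(z,0)=(\widehat Tz,\ \tau(z)-1),\qquad G(z,i)=(z,i-1)\quad(i\ge1).
\]
Then $G^{\tau(z)}(z,0)=(\widehat Tz,0)$.

\paragraph*{1.} On $K$ we have $\inf|T'|>1$, since the interior of $K$ lies in $X$. We also have $|T'|\ge c\beta^{\tau}$ for some $c>0$. Hence we can choose $\rho\in(1,\beta)$ such that $\inf|T'|\rho^{1-\tau}>1$. Place the two copies of $K$ side by side, and identify level $i$ affinely with $[\rho^{-i-1},\rho^{-i}]$. Then $G$ becomes a map of $[0,1]$ that equals $y\mapsto\rho y$ on $(0,1/\rho)$. Its other slopes have absolute values $|T'|\rho^{1-\tau}$, whose reciprocals are summable. So Rychlik's theorem applies.

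We check that $G$ is covering. Any interval has an image that contains an interval of level $0$. By Lemma~\ref{l:dens}, applied to the interior of $K$ minus a countable set, a further image contains $(0,M)\times\{\eps\}\times\{0\}$. For all large $j$, tooth $j-1$ lies in $(0,M)$, and $G^j$ maps it over $(0,h_\infty)\times\{-\eps\}\times\{0\}$. Using this twice, we see that all sufficiently late images contain $(0,h_\infty)\times\{\pm1\}\times\{0\}$. Thus \eqref{gap} holds for $G$.

\paragraph*{2.} Let $g\,dz$ be the restriction to level $0$ of the absolutely continuous invariant probability measure of $G$. It is invariant and ergodic for the first return map $\widehat T$, and $\int\tau g\,dz=1$. It is symmetric by uniqueness. The density $g$ is positive almost everywhere on $(0,h_\infty)\times\{\pm1\}$. By invariance, it is positive almost everywhere on $W\times\{\pm1\}$, and hence on $Z$. The formula
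\[
\int\chi\,d\nu=\sum_{i\ge0}\int_{\{\tau>i\}}\chi(f^i\pi z)\,g(z)\,dz
\]
defines a symmetric $f$-invariant probability measure. By \eqref{flight}, it has compact support and is absolutely continuous on countably many segments. Its support contains $\pi(0,1)=E$ and $\pi(0,-1)=F$. By Birkhoff's theorem for $\widehat T$, the trajectory of $\pi z$ is generic for $\nu$ for almost every $z\in Z$.

\paragraph*{3.} It remains to prove \eqref{decay} with $p=1$. Place a function $u$ of bounded variation on level $0$, and let $u_n$ be the restriction of $P^nu$ to that level. Sorting trajectories by their last return up to time $n$, we get
\[
\int\chi(f^n\pi z)\,u(z)\,dz=\sum_{i=0}^n\int_{\{\tau>i\}}\chi(f^i\pi z)\,u_{n-i}(z)\,dz .
\]
The set $\{\tau>i\}$ has measure $O(\beta^{-i})$, and $\|u_n-g\int u\|_\infty\le C\theta^n\|u\|_{BV}$ by \eqref{gap}. Hence, for some $\theta_1<1$,
\begin{equation}\label{renew}
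\Bigl|\int\chi(f^n\pi z)\,u(z)\,dz-\int\chi\,d\nu\int u\,dz\Bigr|\le C\theta_1^n\|u\|_{BV}\|\chi\|_\infty .
\end{equation}
By \eqref{flight}, for each $\eps$ the curve $v\mapsto f^i\pi(v,\eps)$ on $\{\tau>i\}$ consists of at most two segments, of uniformly bounded length. So the functions
\[
u^{(i)}=\mathbf 1_{\{\tau>i\}}\,(\varphi\circ f^i\circ\pi)\,g
\]
satisfy $\|u^{(i)}\|_{BV}\le C\|\varphi\|_{\rm Lip}$ uniformly in $i$. Apply \eqref{renew} to $u^{(i)}$, with $n+i$ in place of $n$, and sum over $i$. This gives \eqref{decay} and completes the proof of Theorem~\ref{T1} for $\beta\ne1$.

\subsection{The critical line $\beta=1$}\label{s:crit}

Here $a=1+\mu$, $r_j=1/j$, $h_j=\mu/j$ and $q_j=1/(j-1/a)$. For a function $H\ge0$, let $\overline H(M)$ be its mean over $(0,M)$. Both branches of tooth $i$ are mapped affinely onto $(0,h_i)$, so
\begin{equation}\label{mean}
\int_0^{q_j}H\circ T\,dv=\sum_{i\ge j}(q_i-q_{i+1})\,\overline H(h_i).
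\end{equation}
We have $q_i-q_{i+1}=O(q_i^2)$, and $h_i=\mu v(1+O(v))$ for $v$ in tooth $i$. Comparing sums with integrals, we obtain for fixed $\gamma\ge0$, as $M\to0$ with $q_{j+1}\le M\le q_{j-1}$,
\begin{align}
\frac1M\sum_{i\ge j}(q_i-q_{i+1})\,h_i^\gamma&=\frac{(\mu M)^\gamma}{1+\gamma}\,(1+O(M)),\label{pow}\\
\frac1M\sum_{i\ge j}(q_i-q_{i+1})\log h_i&=\log(\mu M)-1+O(M|\log M|).\label{log}
\end{align}

\paragraph*{1. Convergence to $0$ for $\mu<\e$.} Since $\log\mu<1$, there are $\gamma>0$ and $\theta<1$ with $\mu^\gamma/(1+\gamma)<\theta$. Choose $\delta=q_{j_0}$ so small that the left side of \eqref{pow} is at most $\theta M^\gamma$ whenever $q_{j+1}<M\le q_j\le\delta$. Define $H_0(v)=v^\gamma$ and
\[
H_{n+1}(v)=\begin{cases}\theta^{-1}H_n(T(v)),&v<\delta,\\ v^\gamma,&v\ge\delta.\end{cases}
\]
We claim that $\overline{H_n}(M)\le M^\gamma$ for all $n$ and all $M>0$. This is clear for $n=0$. For $M\le\delta$, the inductive step follows from \eqref{mean} and the choice of $\delta$. For $M>\delta$, it follows from $\delta^{1+\gamma}+\int_\delta^Mv^\gamma\,dv\le M^{1+\gamma}$.

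If the orbit of $v$ has reached $[\delta,\infty)$ by time $n$, then $H_n(v)\ge\delta^\gamma$. So the points whose orbits ever reach $[\delta,\infty)$ have relative measure at most $(M/\delta)^\gamma$ in $(0,M)$. In particular, a set of positive measure stays in $(0,\delta)$ forever. On this set, $H_n(v)=\theta^{-n}(T^nv)^\gamma$. The series $\sum\theta^{n/2}H_n$ is integrable on $(0,\delta)$, so $T^nv\to0$ exponentially fast for almost every such $v$.

If $\mu\le1$, all but countably many orbits tend to $0$ by (D). If $\mu>1$, let $Y$ consist of the points whose orbits stay in $X$ and visit $[\delta,\infty)$ infinitely often. Its density at $0$ is zero, so it is null by Lemma~\ref{l:dens}. Together with ($*$), this shows that almost every orbit diverges, enters $J$, or tends to $0$ exponentially fast without reaching it. Orbits entering $J$ were described in Section~\ref{s:trap}.

\paragraph*{2. Scenario \ref{hist}.} Let $v_n=T^nv>0$ tend to $0$ exponentially fast. For $\mu<1$, this holds for every orbit avoiding $0$, by \eqref{bounds}. Put $\tau_n=\tau(v_n)=1/v_n+O(1)$ and $t_n=\tau_0+\dots+\tau_n$.

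By \eqref{flight}, during the $n$-th passage the coordinate $s$ takes the values $\pm(1-2iv_n)$, $0\le i<1/v_n$, followed by at most one more value. Meanwhile $d=O(v_n+v_{n+1})$. Hence the $\omega$-limit set is $EF$.

The sum of $s$ over the whole passage is $O(1)$, while the sum over its first half is $\pm\tau_n/4+O(1)$. Suppose that the averages of $s$ converge. The first estimate shows that the limit is $0$, and the second then gives $\tau_n=o(t_n)$. So $t_n/t_{n-1}\to1$, which contradicts the exponential growth of $\tau_n$.

\paragraph*{3. Divergence for $\mu\ge\e$.} Let $D(M)$ be the relative measure in $(0,M)$ of the points with diverging orbits. Since $\mu(\mu-1)>1+\mu$, no $j$ satisfies \eqref{m}. By Lemma~\ref{l:ineq}(c), the images of any interval $(0,M)$ reach beyond $v_*$. Thus the continuous function $D$ is positive.

For $q_j\le M<q_{j-1}$, define
\[
(\mathcal L\psi)(M)=\frac1M\sum_{i\ge j}(q_i-q_{i+1})\,\psi(h_i).
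\]
The weights are positive with sum at most $1$, and all the points $h_i$ involved lie in $(0,\mu M]$. By \eqref{mean}, we have $D\ge\mathcal LD$.

For $0<\eta\le1$, put $\psi_\eta(M)=1+\sqrt M+\eta\log M$. By \eqref{pow} and \eqref{log},
\[
(\mathcal L\psi_\eta-\psi_\eta)(M)=\bigl(\tfrac23\sqrt\mu-1\bigr)\sqrt M+\eta(\log\mu-1)+O(M|\log M|),
\]
uniformly in $\eta$. We have $\log\mu\ge1$ and $\frac23\sqrt\e>1$. So there is a $\delta<1/\mu$ such that $\mathcal L\psi_\eta>\psi_\eta$ on $(0,\delta]$ for all $\eta$.

Choose $c>0$ with $D\ge2c$ on $[\delta,\mu\delta]$. The function $\Delta=D-c\psi_\eta$ is nonnegative on this interval and tends to $+\infty$ at $0$. If its minimum on $(0,\mu\delta]$ were negative, it would be attained at some $M<\delta$. There we would have
\[
\Delta(M)>(\mathcal L\Delta)(M)\ge\Delta(M),
\]
which is absurd. Hence $D\ge c\psi_\eta$ on $(0,\delta]$, and letting $\eta\to0$ gives $D\ge c$ there.

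By Lemma~\ref{l:dens}, the points whose orbits stay in $X$ form a null set. Condition (I) fails, since $(A-1)(B-1)=2\mu(\mu^2-1)>1$. By ($*$), almost every orbit diverges. Theorem~\ref{T1} is proved.\qed

\subsection{Proof of Theorem \ref{T2}}

Since $\beta\ge1$, every periodic orbit of $f$ other than an equilibrium passes through a point $\pi(v,\eps)$ with $v>0$. It therefore corresponds to a cycle of $T$. Suppose that the cycle has $\ell$ points and that the values of $\tau$ on it add up to $t$. Since $\tau$ is the first return time to such points, the period under $f$ is $t$ for even $\ell$, and $2t$ for odd $\ell$.

\paragraph*{1. Even periods.} If $j\ge2$ and $\mu\beta^{j-1}\ge1$, then tooth $j-1$ contains a fixed point, which gives period $2j$. If $\mu>1$, the fixed point $v_*$ gives period $2$, and all even periods occur.

Let $\mu\le1$. The largest point of a cycle equals $T(w)$ for a point $w\le T(w)$ of the cycle. By \eqref{bounds}, $w$ lies in a tooth $i\ge1$ with $\mu\beta^i\ge1$. Let $i_0\ge1$ be the least index with this property. By Lemma~\ref{l:ineq}(a), we have $T(w)\le h_{i_0}<q_{i_0}$. So $\tau\ge i_0+1$ on the cycle, and the period is at least $2i_0+2$. If the period is $2j$, then $j\ge2$ and $\mu\beta^{j-1}\ge1$.

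\paragraph*{2. Existence of odd periods.} Put $R_n=S_{n+1}/\beta^n=1+\beta^{-1}+\dots+\beta^{-n}$. The identity
\[
S_n(\alpha_ih_n-a-r_n)=(1+\mu)(\mu\beta^nS_i-S_{n+1})
\]
shows that
\begin{equation}\label{odd}
\alpha_ih_n\ge a+r_n\iff\mu S_i\ge R_n .
\end{equation}
The condition in the theorem is $\mu S_j\ge R_j$. Assume it. By \eqref{odd} and continuity, there is a $w\in(q_{j+1},r_j]$ with $\alpha_jT(w)=a+w$. The condition also implies $\mu\beta^{j-1}>1$, so $w<r_{j-1}<h_{j-1}$ if $j\ge2$. Hence $v=T(w)=(a+w)/\alpha_j$ lies on the rising branch of tooth $j-1$, and $T(v)=w$. As $\tau(v)=j$ and $\tau(w)=j+1$, this cycle gives period $2j+1$.

\paragraph*{3. Necessity for odd periods.} Consider a cycle with even $\ell$ and $t=2j+1$. Then $\tau$ is not constant on it. Let $n+1$ be the greatest value of $\tau$ on the cycle. Choose a point $w$ of the cycle with $\tau(w)=n+1$ and $i=\tau(T(w))\le n$. By \eqref{bounds},
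\[
\alpha_iT(w)\ge a+T^2(w).
\]

If $\ell=2$, then $T^2(w)=w$ and $i+n=2j$. On tooth $n$, the ratio $T(w)/(a+w)$ is greatest at the peak. So $\alpha_ih_n\ge a+r_n$, that is, $\mu S_i\ge R_n$.

If $\ell\ge4$, then $i+n+2\le2j$. We have $T^2(w)\ge q_{n+1}>r_{n+1}$, so $\alpha_ih_n>a+r_{n+1}$. Since $\alpha_{i+1}=\beta\alpha_i+a$ and $aS_n>\alpha_i$,
\[
\frac{\alpha_{i+1}h_{n+1}}{\alpha_ih_n}=\frac{(\beta\alpha_i+a)\,\beta S_n}{\alpha_i(\beta S_n+1)}\ge1 .
\]
Now \eqref{odd} gives $\mu S_{i+1}\ge R_{n+1}$.

In both cases, there are $i'\le n'$ with $i'+n'\le2j$ and $\mu S_{i'}\ge R_{n'}$. If $j\le n'$, then $i'\le j$ and $\mu S_j\ge\mu S_{i'}\ge R_{n'}\ge R_j$. If $j>n'$, then $\mu S_{n'}\ge R_{n'}$. The ratio $S_n/R_n=\beta^n/(\beta+1/S_n)$ increases with $n$, so again $\mu S_j\ge R_j$.\qed

\subsection{Proof of Theorem \ref{T3}}\label{s:rest}

\paragraph*{1. $\lambda=1$.} The system reads $s'=\Phi(\beta s)$, $x'=x+(\beta-1)s$. Trajectories converge for $|\beta|<1$ and are constant for $\beta=1$. Those with $s_0\ne0$ diverge for $\beta>1$ and land on orbits of period $2$ for $\beta\le-1$.

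\medskip
Now let $\lambda\ne1$. Trajectories with only free steps fill a set of positive area if $-1\le\beta<1$, and are equilibria otherwise. We follow the other trajectories. The statements about area then follow from Lemma~\ref{l:area}. For $\lambda>1$, every point $\pi(v,\eps)$ with $v<0$ diverges by \eqref{out}.

\paragraph*{2. $\lambda>1$, $\beta\ge0$.} By \eqref{clip}, a clipped step leads to $v<0$, and hence to divergence.

\medskip
In the remaining cases $\beta\le0$. For $v\ge1$, one step takes $\pi(v,\eps)$ to the opposite side of the strip, with
\begin{equation}\label{big}
v\mapsto|\beta|-\lambda(v-1).
\end{equation}
Let $0<v<1$. If $\beta\ge-1$, all further steps are free. If $\beta<-1$, a free step is followed by a clipped one, and the trajectory returns to the same side with
\begin{equation}\label{small}
v\mapsto\kappa v,\qquad\kappa=1+(\lambda-1)(\beta+1).
\end{equation}

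\paragraph*{3. $\lambda>1$, $\beta<0$.} The map \eqref{big} has a fixed point in $[1,\infty)$ only if $\beta\le-1$. This point is repelling and gives period $2$. All other orbits leave $[1,\infty)$. For $\beta\ge-1$, nothing more is needed. For $\beta<-1$ we have $\kappa<1$. Points with $0<v<1$ then converge to $E$ or $F$ if $\kappa\ge0$, and diverge if $\kappa<0$.

\paragraph*{4. $\lambda\le-1$, $\beta\le0$.} By \eqref{out}, we may assume $v\ge0$.

If $\beta<-1$, a clipped step never produces $v=0$, by \eqref{clip}. Moreover, $\kappa>1$, and \eqref{big} increases $v$ by at least $|\beta|-1$. So every non-equilibrium trajectory diverges.

If $\beta\ge-1$ and $\lambda<-1$, then \eqref{big} has a repelling fixed point in $[1,\infty)$, which gives period $2$. Orbits above it diverge, and orbits below it enter $[0,1)$.

If $\beta\ge-1$ and $\lambda=-1$, then \eqref{big} is the translation by $-(1+\beta)$. Every orbit enters $[0,1)$ when $\beta>-1$, and every non-equilibrium trajectory has period $2$ when $\beta=-1$. This completes the proof.\qed

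\end{document}
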